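\documentclass[amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Patch repetition in solids: a sharp threshold in precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurchan and Levine argued that the time-averaged density profiles of a solid have subextensive complexity, so that a diverging timescale entails a diverging patch-repetition length. For lattice systems with finite-range interactions, we show that this depends on the precision $\epsilon$ per site with which patches of side $L$ are compared, and that the threshold is $\epsilon\sim L^{-1/2}$. All R\'enyi complexities per unit volume of permanent profiles are at most $C/(L\epsilon^2)$. In each dimension $d\ge4$ we construct a translation-invariant Hamiltonian for which the exponents of this bound are optimal. At low temperature it has an equilibrium state whose complexity per unit volume {\it diverges} when $\epsilon=L^{-\gamma}$, for every $\gamma>1/2$. This range includes the tolerance of the original definition. At fixed $\epsilon$ we also prove that all R\'enyi lengths of positive index diverge with the averaging time, at an explicit rate and for any history of the sample.
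\end{abstract}
\maketitle

\section{Introduction}

A long exposure of a liquid is featureless, while that of a solid shows a pattern. Kurchan and Levine~\cite{KL} proposed to measure the order of such a pattern by how often its patches recur. The logarithmic rarity of a typical patch, per unit volume, is the complexity $K_1$, and $K_1^{-1/d}$ is a length. Their main claim, supported by a nucleation argument that they describe as non-rigorous, is that $K_1$ vanishes for permanent profiles, and also as $T\to0$ if relaxation is super-Arrhenius.

A profile is a list of real numbers, so patches can only be compared up to a tolerance. Ref.~\cite{KL} leaves the dependence on this tolerance open. It also explains why the rigorous relation between relaxation times and point-to-set lengths~\cite{MS} does not prove the claim: a boundary may determine the interior, but with a sensitivity that allows a volume's worth of different interiors. Can this really happen in a solid at positive temperature? If so, at what precision?

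Later work computed the patch entropy in a plaquette model and in Random First Order theory~\cite{CB}, obtained the R\'enyi complexities $K_q$ of mean-field models~\cite{JBO}, and measured them in simulated liquids~\cite{JJKO}. We know of no work that answers these two questions. For lattice systems, with patches of side $L$ compared to precision $\epsilon$ per site, we prove the following.

\begin{itemize}
\item {\bf Coarse precision.} Permanent profiles satisfy $K_q\le C/(L\epsilon^2)$ for all $q\ge0$ (Theorem~\ref{t1}). The claim is therefore true when $\epsilon\gg L^{-1/2}$, and it holds for rare patches as well as typical ones.
\item {\bf Finite times.} At $T\le1$, large patches averaged over a time $\tau$ satisfy $K_q\le C\epsilon^{-2}(T\ln\tau)^{-1/(d-1)}$ for $q\ge\tau^{-1/4}$, whatever the initial condition (Theorem~\ref{t2}).
\item {\bf Fine precision.} For $d\ge4$ the exponents of the first bound cannot be improved, and there is an equilibrium solid with $K_1\to\infty$ whenever $\epsilon=L^{-\gamma}$ and $\gamma>1/2$ (Theorem~\ref{t3}). With the tolerance defined in~\cite{KL}, the lattice version of the claim is false.
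\end{itemize}

The third result is the main one and takes up most of the paper.

\section{Counting profiles at finite precision}

Consider spins $\sigma_x$ with finitely many values on $\mathbb Z^d$, $d\ge2$. The Hamiltonian is translation invariant, with finite range and finite couplings, and $\beta=1/T$. Spins change one at a time. The rates depend on the spins within the interaction range, obey detailed balance, and lie between $e^{-c_0(1+\beta)}$ and $1$, as heat-bath and Metropolis rates do. Given a local density $\phi(\sigma_x)\in[0,1]$, the profile is
\begin{equation}
\rho^\tau_x=\frac1\tau\int_0^\tau\phi(\sigma_x(\tau'))\,d\tau' .
\end{equation}
If the system starts in a Gibbs measure $\mu$, the limit $\tau\to\infty$ exists by the ergodic theorem. The functions conserved by the dynamics are those unaffected by changing finitely many spins, that is, those measurable with respect to the tail $\sigma$-algebra $\mathcal T$~\cite{HS}. The {\it permanent profile} is thus that of the pure state in which the sample lies:
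\begin{equation}
\rho^\infty_x=\mu\big(\phi(\sigma_x)\,|\,\mathcal T\big).
\label{perm}
\end{equation}

A patch is the restriction of a profile to a cube $\Lambda$ of volume $V=L^d$. Put $\|\rho-\rho'\|=V^{-1}\sum_{x\in\Lambda}|\rho_x-\rho'_x|$, and let
\[
n(\rho)=\PP\big(\|\rho'-\rho\|\le\epsilon\big),
\]
where $\rho'$ is an independent random patch and $0<\epsilon\le1$. In a translation-ergodic state this is the frequency with which $\rho$ recurs in an infinite sample. The complexities of~\cite{KL} are
\begin{equation}
K_q(L,\epsilon)=\frac{\ln\EE\,n^{q-1}}{(1-q)V},\qquad K_1(L,\epsilon)=-\frac{\EE\ln n}{V}.
\end{equation}
They are non-increasing in $q$. In~\cite{KL} the {\it sum} of the differences must be below a fixed $\epsilon_0$, and $V\to\infty$ is taken first. In our notation this means $\epsilon=\epsilon_0/V$. Identifying patches related by lattice rotations would change none of our results.

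If patches are divided into classes of diameter at most $\epsilon$, then $n(\rho)$ is at least the probability of the class of $\rho$. Hence, summing over classes of positive probability,
\begin{equation}
\EE\,n^{q-1}\le\sum_{\rm classes}\PP({\rm class})^q\qquad(0\le q<1).
\label{classes}
\end{equation}
Below, $C$ and $c$ are positive constants that may change from line to line.

\section{Long averages and growing lengths}

\subsection{Permanent profiles}

Each boundary condition on a box $B$ gives an equilibrium profile in $B$. Let $\mathcal C_B$ be the convex hull of these profiles. We cover it by Maurey's sampling argument~\cite{Pisier}.

\begin{lemma}\label{list}
If the sides of $B$ are at most $b$, there is a list of at most $\exp(Cb^{d-1}/\epsilon^2)$ vectors such that every point of $\mathcal C_B$ is within mean absolute difference $\epsilon/4$ of one of them.
\end{lemma}

\pf There are at most $e^{Cb^{d-1}}$ boundary conditions. List all averages of $a=\lceil4/\epsilon^2\rceil$ of their profiles, allowing repetitions. Given a convex combination, draw $a$ profiles independently with its weights. At each site their average has the right mean, and standard deviation at most $1/(2\sqrt a)\le\epsilon/4$. The expected mean absolute error is at most $\epsilon/4$, so some draw achieves this. \eop

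\begin{theorem}\label{t1}
For the permanent profile of any Gibbs measure, and all $q\ge0$, $L$ and $\epsilon$,
\[
K_q(L,\epsilon)\le\frac{C}{L\epsilon^2},
\]
where $C$ depends only on $d$, the range and the number of spin values.
\end{theorem}

\pf Conditioning first on the exterior of $\Lambda$ in (\ref{perm}) shows that the patch lies in $\mathcal C_\Lambda$. Classify patches by the nearest vector of the list, and use (\ref{classes}) with $q=0$. \eop

Boundary counting has been used before to relate the tail of a Markov field to its entropy~\cite{dHS}, and the vanishing of $K_1$ at fixed $\epsilon$ belongs to that circle of ideas. Theorem~\ref{t1} adds the dependence on $\epsilon$ and the rare patches. The sensitivity to the boundary is limited because a profile is a {\it linear} function of the law of the boundary spins.

\subsection{Finite times and arbitrary histories}

Define the length
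\[
\lambda_\tau=\Big(\frac{\ln\tau}{1+\beta}\Big)^{1/(d-1)} .
\]

\begin{theorem}\label{t2}
For every initial distribution, every $\tau>1$ and every $q\ge\tau^{-1/4}$, the profile $\rho^\tau$ satisfies
\[
\limsup_{L\to\infty}K_q(L,\epsilon)\le\frac{C}{\lambda_\tau\epsilon^2}.
\]
The constant is independent of $\beta$, $\tau$, $q$, $\epsilon$ and the initial distribution.
\end{theorem}

\pf A grid of mesh $\epsilon$ in (\ref{classes}) gives $K_0\le\ln(1+1/\epsilon)\le1/\epsilon$. This suffices if $\epsilon\le1/\lambda_\tau$, or if $\lambda_\tau$ is below a large constant. Otherwise $\tau$ is large, and both $1/\epsilon$ and $1+\beta$ are at most $\ln\tau$.

A box with sides at most $b$ and any fixed boundary condition has inverse spectral gap at most $t_b=\exp[C(1+\beta)b^{d-1}]$. This is the standard canonical-path bound~\cite{Mart}, obtained by changing the spins in lexicographic order, so that only $O(b^{d-1})$ interactions join the changed part to the rest. Choose $b=\lfloor c\lambda_\tau\rfloor$ so that $b^dt_b\le\tau^{1/4}$. Cut $\Lambda$ into at most $(L/b+1)^d$ boxes $B_i$ with sides at most $b$. The product of their lists from Lemma~\ref{list} has $\mathcal N$ entries, where $\ln\mathcal N\le CV/(b\epsilon^2)$ for $L\ge b$. Call a patch {\it bad} if it is farther than $\epsilon/2$ from every entry.

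First let the spins in $\Lambda$ evolve as if the exterior were frozen at its initial value. Let $\pi$ be the corresponding Gibbs distribution, and $\mathcal E=\sum_i\mathcal E_i$ the Dirichlet form, split according to the box in which a spin changes. For $x\in B_i$ let $\bar\rho_x$ be the time average of $\pi(\phi(\sigma_x)|\sigma_{B_i^c})$. In each box $\bar\rho$ belongs to $\mathcal C_{B_i}$, so a bad patch has $\|\rho^\tau-\bar\rho\|>\epsilon/4$.

For signs $u_x=\pm1$ and $\theta>0$, put
\[
W_i=\theta\sum_{x\in B_i}u_x\big[\phi(\sigma_x)-\pi(\phi(\sigma_x)|\sigma_{B_i^c})\big].
\]
Let $\pi(g^2)=1$ and $g_i=\pi(g|\sigma_{B_i^c})$. Since $W_i$ has conditional mean zero, the Cauchy--Schwarz inequality and the gap bound give
\[
\pi(W_ig^2)=\pi\big(W_i(g-g_i)(g+g_i)\big)\le2\theta|B_i|\sqrt{t_b\,\mathcal E_i(g)}\le\theta^2|B_i|^2t_b+\mathcal E_i(g).
\]
The largest eigenvalue of the generator plus $\sum_iW_i$ is therefore at most $\theta^2\tau^{1/4}V$. By the Feynman--Kac formula, starting from $\pi$,
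\[
\PP\Big(\sum_xu_x(\rho^\tau_x-\bar\rho_x)>\frac{\epsilon V}4\Big)\le\min_\theta e^{\tau V(\theta^2\tau^{1/4}-\theta\epsilon/4)}=e^{-\epsilon^2\tau^{3/4}V/64}.
\]
Summing over the signs costs a factor $2^V$. Starting from an arbitrary configuration costs $1/\min\pi\le e^{C(1+\beta)V}$. A bad patch thus has probability at most $e^{-3V\sqrt\tau}$.

The true dynamics differs from this one only in the rates of $O(L^{d-1})$ spins, and by bounded factors. By Girsanov's formula the likelihood ratio of the trajectories has second moment at most $\exp(C_\beta\tau L^{d-1})$. By Cauchy--Schwarz, the true probability of a bad patch is at most $e^{-V\sqrt\tau}$ for large $L$, uniformly in the initial configuration.

Classify good patches by the nearest entry and bad ones by the grid. For $q=\tau^{-1/4}$, (\ref{classes}) and H\"older's inequality give
\[
\EE\,n^{q-1}\le\mathcal N^{1-q}+(1+1/\epsilon)^Ve^{-V\tau^{1/4}}\le\mathcal N^{1-q}+1 .
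\]
This proves the bound for this $q$, and hence for all larger $q$. \eop

At fixed $\epsilon$ and $q>0$, the length $K_q^{-1/d}$ therefore grows at least as $\lambda_\tau^{1/d}$. It diverges if the averaging time diverges at a positive temperature, and also if $T\ln\tau\to\infty$ as $T\to0$. These are the two situations considered in~\cite{KL}. The signature of Random First Order theory proposed there, $K_q>0$ for $q$ below the Parisi parameter, can at fixed $\epsilon$ only be an effect of finite averaging time.

The proof is a quantitative form of the superexponential estimate of hydrodynamic limits~\cite{KOV}. A related area law, for the mutual information of metastable states, is proved in~\cite{BCV}.

\section{A solid whose patches do not repeat}

\begin{theorem}\label{t3}
For each $d\ge4$ there is a translation-invariant, finite-range Hamiltonian, with finitely many states per site and finite couplings, that has the following property. For every sufficiently low $T>0$ and every $\nu\in(0,1]$ there is a translation-ergodic Gibbs measure whose permanent profile satisfies, for each $\gamma>\nu/2$ and $\epsilon=L^{-\gamma}$,
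\begin{equation}
-\ln n(\rho)\ge
\begin{cases}
L^{d-1+\nu-o(1)},&\nu<1,\\[2pt]
V\ln L\,/\,(\ln\ln L)^C,&\nu=1,
\end{cases}
\label{lower}
\end{equation}
with probability tending to one as $L\to\infty$.
\end{theorem}

Theorem~\ref{t1} gives $VK_1\le CL^{d-1+2\gamma}$. Letting $\nu$ increase to $2\gamma$ shows that this exponent cannot be lowered for any $0<\gamma\le1/2$. The state with $\nu=1$ has $K_q\to\infty$ for all $q\le1$ and $\gamma>1/2$, and hence also for $\epsilon=\epsilon_0/V$.

The construction draws on three known ideas. A pattern can be frozen by repeating it along Ising planes~\cite{EMZ}. Histories of noisy automata are Gibbs measures~\cite{GKLM}, a fact that Mi\c{e}kisz and Taati use to obtain four-dimensional quasicrystals~\cite{MT}. Noisy circuits can be made reliable by repeated majority coding~\cite{FT}. Here the circuits are used to produce prescribed thermal {\it fluctuations}, and the complexity appears only in their average.

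\subsection{A short message with a complicated average}

Let $N$ be a power of two, and write $i\cdot\alpha$ for the inner product of the binary digits of $i,\alpha\in\{0,\dots,N-1\}$. A message $(\alpha,\kappa)$ with $\kappa=\pm1$ has only $1+\log_2N$ bits. It specifies the $N$ signs $\kappa(-1)^{i\cdot\alpha}$. If the message fluctuates, their averages can be chosen independently.

\begin{lemma}\label{had}
If $|J_i|\le N^{-1/2}$ for all $i$, there is a law for $(\alpha,\kappa)$ such that $\EE\,\kappa(-1)^{i\cdot\alpha}=J_i$ for all $i$.
\end{lemma}

\pf Expand $J_i=\sum_\alpha\hat J_\alpha(-1)^{i\cdot\alpha}$. By Cauchy--Schwarz and Parseval, $\sum|\hat J_\alpha|\le(\sum J_i^2)^{1/2}\le1$. Give weight $|\hat J_\alpha|$ to $(\alpha,{\rm sign}\,\hat J_\alpha)$, and share the remainder equally between $(0,+1)$ and $(0,-1)$. \eop

A thin wire carrying such a message along a length $L$ can thus print about $L$ independent numbers of size $L^{-1/2}$. We shall fill space with these wires. Protection against noise makes the wires thicker by a power of $\ln L$, which would by itself leave the complexity subextensive. A second, finer layer of circuitry will remove this loss.

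\subsection{The Hamiltonian}

Write $x=(y,t,z_1,z_2,z')$ with $z'\in\mathbb Z^{d-4}$. A {\it slice} is a plane of fixed $(z_1,z_2,z')$. In a slice, the spatial coordinate $t$ numbers the rows from bottom to top. The {\it parents} of $(y,t)$ are $(y-1,t-1)$, $(y,t-1)$ and $(y+1,t-1)$.

Each site has an occupation $\eta_x\in\{0,1\}$, which is the density we observe, and a two-valued {\it coin}. It also has eleven Ising spins $s^a_x$: nine {\it instruction} spins and two {\it tape} spins. A {\it gate} is either one of the 256 Boolean functions of the parents' occupations, or one of three {\it probes}. A probe returns, as a bit, the coin or one of the tape spins at $x$. The instruction spins select a gate through a fixed surjective map, and $G_x$ denotes its output. The Hamiltonian is
\begin{equation}
H=-\sum_{a=1}^{11}\sum_xs^a_x\big(s^a_{x+{\bf u}_a}+s^a_{x+{\bf v}_a}\big)+\sum_x{\bf 1}[\eta_x\ne G_x].
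\label{H}
\end{equation}
Let ${\bf e}_1,{\bf e}_2,{\bf e}_t$ be the unit vectors along $z_1,z_2,t$. The pair $({\bf u}_a,{\bf v}_a)$ is $({\bf e}_1,{\bf e}_2)$ for the instruction spins. It is $({\bf e}_1+{\bf e}_t,{\bf e}_2)$ and $({\bf e}_1,{\bf e}_2+{\bf e}_t)$ for the two tapes. The first term of (\ref{H}) describes uncoupled Ising planes, labelled in these three cases by $(y,t,z')$, $(y,t-z_1,z')$ and $(y,t-z_2,z')$.

Let $\xi$ assign a sign to each plane. Put the planes independently in the pure phases of these signs. Take independent fair coins, and independent {\it defects} $\chi_x\in\{0,1\}$ with $\PP(\chi_x=1)=1/(1+e^\beta)$. Define the occupations by
\begin{equation}
\eta_x=G_x+\chi_x\pmod2 .
\label{run}
\end{equation}
We call a solution a {\it run}. Section~\ref{state} shows that, for our choice of $\xi$, the run is unique and its law is a pure Gibbs state.

The signs of the instruction planes specify a {\it program}. This is an arbitrary assignment of gates to the points $(y,t)$, shared by all slices with the same $z'$. The {\it noise} at a site consists of its coin, its defect, and its Ising spins multiplied by the signs of their planes. The site is {\it faulty} if it has a defect or a spin opposite to the sign of its plane.

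A plane meets a slice in at most one site. Consequently {\it the noise in a slice is independent and identically distributed, with a law that does not depend on $\xi$}. The probability $p_0$ of a fault tends to zero with $T$, by the Peierls bound. The next two subsections concern a single slice.

\subsection{Reliable circuits}

Given a program and any assignment of bits, call a site {\it wrong} if its gate is Boolean and its bit differs from that gate applied to its parents. Put $f=301^2$ and $M=4f+1$. A {\it block} is a rectangle of width $Q$ and height $2Q$, with $M$ designated {\it outputs} in its top row. Its value is the majority of the outputs.

\begin{lemma}\label{block}
For some $Q\ge300$, each gate $g$ has a block program $\Gamma(g)$ with the following properties. All its gates are Boolean, except for a single probe of type $g$ when $g$ is a probe.

(i) A block without wrong sites has unanimous outputs. If $g$ is a probe, they equal the bit at the probe.

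(ii) Let $g$ be Boolean, and let the block, its two lateral neighbors and the three blocks below them all be of the form $\Gamma(\cdot)$. If these six blocks contain at most $f$ wrong sites, the value of the block is $g$ applied to the three values below. If they contain none, $g$ and these three values determine every bit in the block.
\end{lemma}

\pf Each block first copies the word of $M$ outputs below it and exchanges copies with its lateral neighbors. This step is the same for all $g$. For Boolean $g$, it then computes $M$ times the function $g$ of the majorities of the three words. Each computation uses its own circuit and its own copies of the words. For a probe, it instead makes $M$ copies of one probed bit. It ends with $f+1$ rounds of restoration. In a round, the current word is copied $M$ times, and each new bit is the majority of its own copy.

A wrong site either affects one position in the copies of a word, or affects one newly computed bit. Suppose that at most $f$ sites are wrong, and that a word has at most $f$ bits dissenting from its majority. Each copy then has at most $2f<M/2$ dissenters, so all but at most $f$ of the bits computed from the copies are correct. Moreover, one of the $f+1$ rounds has no wrong site, and it makes the word unanimous whatever its input. Any block with at most $f$ wrong sites therefore ends with at most $f$ dissenters. Applying this to the three lower blocks, and then following the computation, gives the first part of (ii). The assertions for blocks without wrong sites are immediate.

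To lay out the circuit, let each site hold one wire, let adjacent wires cross by copying each other, and give unused sites the constant gate $0$. This only inserts copying steps into wires, so the analysis is unchanged. With the outputs near the middle of the top row, the exchange takes $Q+O(1)$ rows. The rest takes a width and a height independent of $Q$. Everything fits for large $Q$, after padding with identity gates. \eop

We iterate this substitution. Level-$0$ sites are lattice sites, and a level-$(j+1)$ site is a block of level-$j$ sites. Values at each level are defined by majority. A level-$j$ site {\it carries} $g$ if its program is the $j$-fold expansion $\Gamma^j(g)$. Distances between level-$j$ sites are measured in the maximum norm of their own grid. A level-$j$ site is {\it regular} if every level-$j$ site within distance 2, and not in a higher row, carries a gate. The sites inside a regular block are regular.

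Let $F_0$ be the set of faulty sites. A level-$(j+1)$ site belongs to $F_{j+1}$ if the blocks within distance 100 of it contain two sites of $F_j$ more than 300 apart. These sets do not depend on the program. Three facts follow.

\medskip
(a) {\it A regular level-$j$ site outside $F_j$ is not wrong.} This holds for $j=0$. If it holds for $j$, the six blocks relevant to a regular site outside $F_{j+1}$ contain at most $301^2$ wrong sites, and Lemma~\ref{block}(ii) applies.

\medskip
(b) {\it The sets $F_j$ are very sparse.} By induction, membership in $F_j$ depends only on the faults inside the level-$j$ sites within distance 101. Sites more than 300 apart are thus independent. The density $p_j$ of $F_j$ obeys $p_{j+1}\le a_0p_j^2$, where $a_0=(2\cdot201^2Q^2)^2$. We take $T$ so low that $a_0p_0\le1/e$. Then
\begin{equation}
p_j\le\frac{e^{-2^j}}{a_0},\qquad\delta_j:=2Q^2\sum_{i\ge j}p_i\le\frac{e^{-2^j}}{10}.
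\label{sparse}
\end{equation}

(c) {\it Bits can be passed between levels.} The {\it leading descendants} of a site are obtained by repeatedly taking the first output. By (a) and Lemma~\ref{block}(i), a regular site has the value of its level-$j$ leading descendant unless a block in this chain contains a site of the corresponding $F_i$. This exception has probability at most $\delta_j$. In the same way, a regular probe of any level returns the coin, or the sign of the tape plane, at its one lattice probe, except on an event of probability at most $1/10$. This event depends only on the faults within distance 1 of the probe, measured at the probe's level.

\medskip
We shall need mean occupations to an accuracy far better than the density of errors. We must therefore exclude that errors carry information from far away. The {\it collar} of a rectangle $\Delta$ of level-$k$ sites is the set of level-$k$ sites at distances $1,\dots,50$ from it.

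\begin{lemma}\label{local}
Suppose that two runs have the same program, tape signs and noise within distance 200 of $\Delta$. Suppose that the collar carries Boolean gates and contains no site of $F_k$, and that the runs have the same level-$k$ values at distances $5,\dots,50$. Then they agree at every lattice site in $\Delta$.
\end{lemma}

\pf Let $x_j$ be the level-$j$ site containing the lattice site $x$. Let $D_j$ be the set of $x$ such that, for some $i<j$, a block within distance 2 of $x_{i+1}$ contains a site of $F_i$. A path will mean a sequence of lattice sites with steps of length at most one.

We first show by induction that {\it if a path in $D_j$ starts at $x$ and reaches level-$j$ distance 30 from $x_j$, then $x_j\in F_j$.} The set $D_0$ is empty. For the step to $j+1$, stop the path on reaching distance 30, and suppose that $x_{j+1}\notin F_{j+1}$. Among the blocks within distance 100, those that meet $F_j$ form a set of diameter at most 1. The set $Z$ of blocks within distance 2 of these has diameter at most 5. Some part of the path therefore avoids $Z$ and spans a level-$(j+1)$ distance of at least 2, hence a level-$j$ distance of at least 30. This part lies in $D_j$. By induction it starts in a site of $F_j$, and so in $Z$, a contradiction.

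Next let $x\notin D_k$, with $x_k$ at distance between 10 and 45 from $\Delta$. By (a) and the last statement of Lemma~\ref{block}, for each $j<k$ the level-$(j+1)$ values within distance 2 of $x_{j+1}$ determine the level-$j$ values within distance 2 of $x_j$. The runs thus agree at $x$.

Finally, within the region where the data coincide, runs that differ at a site must differ at one of its parents. A disagreement in $\Delta$ would give a path of disagreements crossing the collar from distance 10 to distance 45. This path lies in $D_k$, so the collar would meet $F_k$. \eop

\subsection{Printing a prescribed profile}

Fix $\nu$. Let $P$ be a large power of two, and put $N=2^{\lceil\nu\log_2P\rceil}$. Let $k$ and $k'$ be the least integers with
\[
2^k\ge(\ln P)^2,\qquad2^{k'}\ge(\ln\ln P)^2 .
\]
A level-$k$ site has area at most $(\ln P)^C$, and a level-$k'$ site at most $(\ln\ln P)^C$. Put $w=4\lceil\ln P\rceil^3$, $\ell=wQ^k$ and $\ell'=3w(2Q)^k$.

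We use two elementary facts about circuits on a line. First, bits can be rearranged and duplicated arbitrarily in a number of rows proportional to the width: permute them by odd--even transpositions, spread each over an interval, and permute again. Second, any function with $O(\ln P)$ input and output bits can be evaluated in width $O(\ln P)$ and in $P^{O(1)}$ rows, by going through its table.

A {\it machine of scale $P$} is a rectangle of width $3\ell$ and height $R$, where $R$ is a multiple of $P$ and $P^2\le R\le P^C$. It consists of a {\it core} of width $\ell$, surrounded by a {\it moat} of gates $0$ that is at least $\ell$ thick. The core holds the $k$-fold expansion of a circuit of width $w$, whose wires stay at distance at least 5 from its edges. Unused sites carry the gate $0$. There are three stages, from bottom to top.

\medskip
{\bf 1. Reading.} One row contains probes spaced 3 apart. Of these, $C\ln P$ probe coins and return a string $U$. For each binary digit of $z=(z_1,z_2)\bmod P$, a further $C\ln P$ probe the tapes. If a probe for a digit of $z_a$ has lattice position $(y,t)$, we give the plane $(y,t-z_a,z')$ of tape $a$ the sign that encodes this digit, for every $z_a$. This is consistent because different probes have different $y$. The other tape planes in the machine's range of $y$ are positive.

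\medskip
{\bf 2. Lookup.} The circuit estimates each digit of $z$ by majority. It then applies a {\it table} to $(z,U)$ and obtains a message $(r,\alpha,\kappa)$. Here $(\alpha,\kappa)$ is as in Lemma~\ref{had}, and $r\in\{0,\dots,h\}$ with $h$ defined below. This stage has a fixed height, and it is the only part of the machine that depends on the table.

\medskip
{\bf 3. Display.} This stage fills at least half of the height $R$. It is a stack of {\it cells} of $w\times3w$ level-$k$ sites, that is, of $\ell\times\ell'$ lattice sites, numbered by $i\bmod N$. The message travels up their left edge. Cell $i$ computes the binary word
\[
v_i=\begin{cases}r&\text{if }\kappa(-1)^{i\cdot\alpha}=1,\\0&\text{otherwise.}\end{cases}
\]
It delivers $v_i$ to the row just below a {\it window}, a square of $w/2\times w/2$ level-$k$ sites centered in the top third of the cell. Apart from the wires carrying $v_i$, the collar of the window carries only gates $0$.

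Inside the window we place the $k'$-fold expansion of another circuit. This circuit reads $v_i$ from the level-$k'$ leading descendants of the incoming wires. At level $k'$ the window is $2^{k-k'}$ times taller than it is wide. Its lower half therefore suffices to distribute $v_i$ to vertical bundles of wires spaced $s=\lceil\ln\ln P\rceil^3$ apart. The upper half is divided into $s\times s$ squares, numbered $1,\dots,h$, so that
\begin{equation}
\frac{\ell\ell'}{(\ln\ln P)^C}\le h\le(\ln P)^C .
\label{h}
\end{equation}
In particular $v_i$ has $O(\ln\ln P)$ bits. Square $r'$ computes the bit ${\bf 1}[v_i=r']$ beside its bundle. It sends this bit along a single wire to a level-$k'$ site whose collar lies in the square and otherwise carries gates $0$. The leading lattice descendant of this site is {\it spot} $r'$ of the cell.

\begin{lemma}\label{print}
Let $P$ be large. For every array $J_{z,i,r}\in[-N^{-1/2},N^{-1/2}]$, with $1\le r\le h$, there is a table such that the vector of mean occupations of the spots of cell $i$ in slice $z$ is
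\begin{equation}
\rho^0+A\,J_{z,i,\cdot}+O(P^{-2}),
\label{affine}
\end{equation}
whatever the program outside the machine. The error is uniform over the entries. The vector $\rho^0$ and the matrix $A$ may depend on the cell and the slice, but not on $J$, and $\|Au\|_1\ge\|u\|_1/(4h)$ for all $u\in\mathbb R^h$.
\end{lemma}

\pf {\it Isolation.} Compare the run with the one in which all occupations outside the machine are set to zero. A difference reaches the core only along a chain of faulty sites across the moat, each a parent of the next. This has probability at most $P^C(3p_0)^\ell\le P^{-3}$. We may therefore consider the isolated machine.

{\it The message.} By (\ref{sparse}), the core meets $F_k$ with probability at most $P^Ce^{-(\ln P)^2}$. Otherwise, by (a), the level-$k$ circuit computes correctly. The failure events of the probes in (c) are independent of each other and of the coins. With enough probes, $z$ is therefore read correctly with probability at least $1-P^{-3}$, and each value of $U$ has probability at most $(1/2+1/10)^{C\ln P}\le P^{-6}$.

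The law of $U$ may depend on $z$, but it does not depend on the table, which lies above the probes. There are at most $P^2$ messages. For each $z$, list the values of $U$ and cut the list into consecutive groups, one per message. In this way any law of messages is reproduced within $P^{-3}$ in total variation. We choose $r$ uniform on $\{1,\dots,h\}$ and, given $r$, the law of Lemma~\ref{had} for $J_{z,\cdot,r}$. Up to this error, the word $v_i$ that the table assigns to $(z,U)$ has the law
\begin{equation}
\PP(v_i=r)=\frac{1+J_{z,i,r}}{2h}\qquad(1\le r\le h),
\label{vlaw}
\end{equation}
with the remaining mass at $0$.

{\it Linearity.} For $v\in\{0,\dots,h\}$, consider the isolated machine whose table always returns $(v,0,+1)$. Let $\eta^{(v)}$ be its run and put $g_x(v)=\EE\,\eta^{(v)}_x$. Drive these reference runs with the noise of the true run above the level-$k$ row of probes, and with fresh noise up to and including that row. They are then independent of $U$.

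Outside an event of probability $O(P^{-3})$, all the level-$k$ circuits work and $z$ is read correctly. The true run and the reference run with $v=v_i$ then satisfy the hypotheses of Lemma~\ref{local} for the window of cell $i$. For each spot $x$ in it,
\[
\EE\,\eta_x=\sum_v\PP(v_i=v)\,g_x(v)+O(P^{-3}).
\]
With (\ref{vlaw}), this gives (\ref{affine}) with $A_{xr}=[g_x(r)-g_x(0)]/(2h)$.

{\it Invertibility.} By (a), (c) and (\ref{sparse}), the window of a reference run receives the correct word and contains no site of $F_{k'}$, except with probability
\[
\delta\le(\ln P)^Ce^{-(\ln\ln P)^2}+P^{-3}\le\frac1{20h}.
\]
If $x$ is spot $r$, then (c) gives $g_x(r)-g_x(0)\ge1-2\delta_0-2\delta\ge7/10$. If $x$ is another spot, compare $\eta^{(r)}$ and $\eta^{(0)}$, which have the same noise. Outside the exceptional events, both have only zeros on the level-$k'$ collar around this spot. Lemma~\ref{local}, applied at level $k'$, gives $|g_x(r)-g_x(0)|\le2\delta$. In each column of $2hA$, the diagonal entry thus exceeds the sum of the absolute values of the others by at least $1/2$. This proves the bound on $A$. \eop

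\subsection{The equilibrium state}\label{state}

A {\it column} is a strip of width $3\ell$ in $y$, filled by repeating one machine periodically in $t$. Its tapes are consistent with this repetition because $P$ divides $R$. Its signs have periods $R$, $P$, $P$ in $t$, $z_1$, $z_2$. We use the scales
\[
P_m=2^{\lceil\exp\sqrt m\,\rceil},\qquad m\ge m_0,
\]
with $m_0$ large, and write $\ell_m$ for the corresponding $\ell$.

Tile the $y$ axis by a stationary renewal process of independent columns. A column has scale $P_m$ with probability proportional to $1/(m^2\ell_m)$, so its mean width is finite. Its numbers $J_{z,i,r}$ are independent and uniform in $[-N^{-1/2},N^{-1/2}]$, and its table is that of Lemma~\ref{print}. It is translated by a uniform random shift in $(t,z_1,z_2)$. If $d>4$, make all these choices independently for each $z'$.

The resulting law of $\xi$ is translation invariant. It is ergodic under shifts of $y$ if $d=4$, and under shifts of $z'$ if $d>4$. This randomness concerns only the state: the Hamiltonian (\ref{H}) has no disorder.

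\begin{lemma}\label{gibbs}
For each such $\xi$, Eq.~(\ref{run}) almost surely has a unique solution, and the joint law $\mu^\xi$ of spins, coins and occupations is a pure Gibbs state of (\ref{H}). The average $\mu$ of $\mu^\xi$ over $\xi$ is a translation-ergodic Gibbs measure, with permanent profile $\rho_x=\mu^\xi(\eta_x)$.
\end{lemma}

\pf Call a site {\it open} unless its actual instruction spins select the gate $0$. Open sites in moats are faulty. Consider paths of open sites that go always from parent to child, or always from child to parent. We claim that almost surely none is infinite.

Since $3p_0<1$, an infinite path cannot stay in the moats from some point on. It must therefore visit infinitely many cores. After its last visit to a core of scale $P$, it passes through at least $\ell$ faulty sites before reaching another. The expected number of such connections out of a given core is at most $P^C\sum_{l\ge\ell}(3p_0)^l\le1/2$. Successive connections occupy different rows, so the expected number of chains of $a$ connections is at most $2^{-a}$. This proves the claim.

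Each $\eta_x$ is consequently determined by a finite recursion, and changing finitely many spins, coins or defects changes finitely many occupations. Conversely, the defects are local functions of the spins, coins and occupations. On the set without infinite open paths, which is invariant under finite changes, we thus have a bijection between the two sets of variables that preserves finite changes in both directions.

In terms of the defects, $H$ is the Ising energy plus $\sum_x\chi_x$, and our product measure is a Gibbs measure for it. It gives probability $0$ or $1$ to any event invariant under finite changes. Indeed, each factor has this property, so the event is almost surely independent of any finite set of factors, and Kolmogorov's zero--one law applies. The Gibbs property states that finite changes multiply probabilities by $e^{-\beta\Delta H}$. Both properties therefore pass through the bijection to $\mu^\xi$.

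The signs $\xi$ can be recovered from the magnetizations of the planes, so they generate the tail of $\mu$ up to null sets. Equation (\ref{perm}) then gives the profile. Translation-invariant events are tail events up to null sets~\cite{Georgii}, so $\mu$ inherits the ergodicity of $\xi$. \eop

\subsection{Counting the patches}

We can now prove Theorem~\ref{t3}. Decreasing $\epsilon$ decreases $n$, so we may assume $\gamma\le1$. Let $P=P_m$ be the smallest scale with $P\ge L$. Then $P=L^{1+o(1)}$ and $m\le C(\ln\ln L)^2$.

Call a column {\it useful} if it has this scale, its range of $y$ and its $z'$ lie within those of $\Lambda$, and the range of $t$ of $\Lambda$ lies in one of its display stages. For a given $z'$, the ergodic theorem shows that $\Lambda$ spans at least $cL$ complete columns with probability tending to one. Each successive column independently has the right scale and shift with probability at least $c/(m^2\ell)$. Apply Chebyshev's inequality for each $z'$, and then Markov's inequality to the fraction of exceptional $z'$. With probability tending to one there are at least
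\[
I=\lceil cL^{d-3}/(m^2\ell)\rceil
\]
useful columns. Call this event $\mathcal A$. It depends only on the positions, scales and shifts of the columns. Condition on these data and select $I$ useful columns.

The $L^2$ slices of such a column that meet $\Lambda$ have different $z\bmod P$. Each contains at least $L/(2\ell')$ consecutive complete cells within $\Lambda$. If $\nu=1$, then $N\ge L$, these cells have different numbers $i$, and we put $\omega=1$. If $\nu<1$, each $i$ occurs at least $\omega=\lfloor L/(2N\ell')\rfloor$ times. In both cases the patch displays $X$ independent variables $J_{z,i,r}$, each at least $\omega$ times, where
\[
X=IL^2h\,\lfloor L/(2\ell')\rfloor\quad(\nu=1),\qquad X=IL^2hN=L^{d-1+\nu+o(1)}\quad(\nu<1).
\]
By (\ref{h}), in both cases
\begin{equation}
\omega X\ge V/(\ln\ln L)^C .
\label{count}
\end{equation}

Fix any vector $\rho^*$. If $\|\rho-\rho^*\|\le2\epsilon$, the affine expressions in (\ref{affine}) differ from $\rho^*$ by at most $3\epsilon V$ in total over the selected spots, because $P^{-2}\ll\epsilon$. By the bound on $A$, the values of the $X$ variables that satisfy this condition form a set of $\ell^1$ diameter at most
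\[
24h\epsilon V/\omega=:\zeta X .
\]
By (\ref{h}) and (\ref{count}), $\zeta\le L^{-\gamma+o(1)}$. An $\ell^1$ ball of radius $\zeta X$ in $\mathbb R^X$ has volume $(2\zeta X)^X/X!\le(2e\zeta)^X$. The variables are uniform in a cube of side $2N^{-1/2}$, and $N=L^{\nu+o(1)}$. Since $\gamma>\nu/2$, for large $L$ we obtain
\begin{equation}
\PP\big(\mathcal A,\ \|\rho-\rho^*\|\le2\epsilon\big)\le(e\zeta\sqrt N)^X\le e^{-2\Sigma},\qquad\Sigma=cX\ln L .
\label{ball}
\end{equation}

Among the patches with $n>e^{-\Sigma}$, choose a maximal family with mutual distances greater than $2\epsilon$. Their $\epsilon$-balls are disjoint, so the family has at most $e^\Sigma$ members. Their $2\epsilon$-balls cover all such patches. By (\ref{ball}),
\[
\PP\big(n(\rho)>e^{-\Sigma}\big)\le\PP(\mathcal A^c)+e^{-\Sigma}\to0 .
\]
Inserting the values of $X$ gives (\ref{lower}). \eop

\section{Conclusion}

Patch repetition detects the order of every finite-range lattice solid, provided the tolerance per site is much larger than $L^{-1/2}$. At fixed tolerance the associated lengths diverge with the averaging time, for rare as well as typical patches, and without any assumption of equilibrium. For $d\ge4$, no such general statement survives at a tolerance $L^{-\gamma}$ with $\gamma>1/2$. The boundary of a patch holds only a surface's worth of information at each instant, but its fluctuations can write more than a volume's worth into the time average.

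The counterexample is a designed Hamiltonian with many equilibrium states, and it does not show that ordinary glass formers behave in this way. It needs two dimensions for the circuits and two to freeze their program, so the optimality of the threshold in $d=2,3$ remains open. We have not treated particles in the continuum, nor shown that the power of $\ln\tau$ in Theorem~\ref{t2} is optimal.

\end{document}
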